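# Beyond weakly chaining: the exact decidability boundary for string constraints with length-preserving and general transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Atig, Diep, Holík and Janků proved that weakly chaining string constraints are decidable. We define a strictly larger class, the *tame* constraints, and prove that its satisfiability problem, with regular and length constraints, is EXPSPACE-complete. The class is optimal among criteria that see the concatenation terms and know which transducers are length-preserving: every other shape has an undecidable satisfiability problem. Recognising tameness is coNP-complete. The complexity bounds rest on a gap theorem for word equations, proved with Fox derivatives.

## 1. Introduction

### 1.1 Setting

A *transducer* over a finite alphabet Σ is a finite automaton with labels in (Σ∪{ε})². It is *letter-to-letter* if all labels lie in Σ²; this is called length-preserving in [1]. Equality is letter-to-letter. The alphabet is part of the input.

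A *formula* over a nonempty finite set X of variables is a conjunction of:

- relational atoms R(s,t) with s,t∈X\*, each declared *rigid* (R is letter-to-letter) or *elastic* (R is any transducer);
- membership atoms x∈L, with L given by an ε-free nondeterministic automaton;
- a length constraint, that is, a Boolean combination of integer linear inequalities in the lengths |x|.

Section 7 treats Boolean combinations and constants.

The *skeleton* of a formula is S=(X,E,Q), where E and Q list the pairs (s,t) of its rigid and elastic atoms. Its size is n=|X|+∑(|s|+|t|+1). We write SAT(S) for the satisfiability problem of formulas with skeleton S.

The *splitting graph* [1] of a list of pairs of words has the letter occurrences as nodes. Two distinct occurrences of one letter are *twins*. There is an edge p→p′ if a twin of p′ lies on the side opposite p, in the same pair as p. A *chain* is a directed cycle, and a list without chains is *chain-free*.

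A skeleton is *weakly chaining* if every chain of the combined list E,Q satisfies two conditions. It visits only rigid pairs whose left side is a single variable, and it uses only left sides or only right sides.

### 1.2 Previous results

The main theorem of [1] is that satisfiability of weakly chaining formulas is decidable. This subsumes the acyclic fragment [2] and the straight-line fragment, which is EXPSPACE-complete [3]. The paper [1] also shows that chain-freeness is the exact boundary when all atoms are elastic. It gives no complexity bound, and no exact boundary in the presence of rigid atoms.

Later work adds other operations while keeping an acyclicity condition. This includes unrestricted disequalities and position constraints [4,5], integer-valued operations [6], and the orderable fragment [7], which has further string functions but no length constraints. Przybocki and Barrett [8] partially characterise when the splitting of a word equation terminates. Gambhir [9] recently proved that unrestricted word equations with length constraints are undecidable.

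To my knowledge, weakly chaining has remained the most general decidable condition on skeletons for the logic above. I know of no matching complexity bounds for it.

### 1.3 New results

Extend vectors ℓ∈ℝ^X additively to X\*, and put

$$M=\{\ell\in\mathbb N^X:\ \ell(s)=\ell(t)\text{ for all }(s,t)\in E\}.$$

For ℓ∈M, the graph G_ℓ has as vertices the *positions* (x,i) with 1≤i≤ℓ(x). A word in X\* spells a sequence of positions, obtained by replacing each x by (x,1)…(x,ℓ(x)). For each (s,t)∈E and each index j, an edge joins the j-th position spelled by s to the j-th position spelled by t.

The components of G_ℓ are called *orbits*. Let γ_ℓ be the morphism that sends x to the sequence of the orbits of its positions. Then γ_ℓ(s)=γ_ℓ(t) for all (s,t)∈E.

**Definition.** A skeleton is *tame* if

- **(T1)** orbit sizes are bounded over all ℓ∈M, and
- **(T2)** the list γ_ℓ(Q) is chain-free for every ℓ∈M.

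Otherwise it is *wild*. A formula is tame if its skeleton is.

**Theorem 1.**

(a) One algorithm decides satisfiability of all tame formulas φ, in space poly(|φ|)·2^{O(n² log n)}. In particular, SAT(S) is in PSPACE for each fixed tame S.

(b) For every wild S, SAT(S) is undecidable, even without length constraints.

(c) Deciding whether a skeleton is tame is coNP-complete.

(d) The tame formulas strictly include the weakly chaining ones. Satisfiability is EXPSPACE-complete for each of the chain-free, weakly chaining and tame classes.

Condition (T1) specifies no bound, so it is not evident that it is decidable or that it gives an elementary algorithm. The next theorem supplies the bound. The *profile* of an orbit is the vector in ℕ^X that counts its positions in each variable. A nonzero element of M is *irreducible* if it is not a sum of two nonzero elements of M.

**Theorem 2 (gap theorem).** If (T1) holds, every orbit profile is an irreducible element of M. Consequently every orbit has at most H=(n+1)^n positions.

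### 1.4 Examples and scope

In these examples R and R_i are rigid and T is elastic. All three are tame, and none is weakly chaining.

1. **R(xx,yyy).** Here ℓ=(3k,2k), and edges preserve the index of a position modulo k. So orbits have at most five positions. There is a chain, and neither side is a single variable.

2. **R₁(x,uv) ∧ R₂(y,uv) ∧ R₃(x,y) ∧ T(u,v).** Each orbit consists of the j-th positions of x, y and uv. So γ_ℓ(uv) has no repeated letter, and (T2) holds. Yet a chain passes through the arbitrary transducer T: it visits u in T, v in R₁, x in R₃ and y in R₂.

3. **R₁(xy,zx) ∧ R₂(xw,z^k), for fixed k≥1.** Here ℓ(y)=ℓ(z)=p and ℓ(xw)=kp. Give (x,i) and (z,i) the residue i modulo p, and give (y,i) and (w,i) the residue ℓ(x)+i. Edges preserve residues, so orbits have at most k+2 positions.

The atom R₁(xy,zx) alone is wild, since ℓ(y)=ℓ(z)=1 connects all positions of x. So adding an atom can restore decidability, and no criterion that merely forbids certain chains can be exact.

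The optimality in (b) concerns criteria on skeletons. Results that exploit particular relations, such as those of [10] for special word equations, are incomparable with Theorem 1.

## 2. Chains and basic solutions

A side of a pair is *private* in a list if each of its letters occurs exactly once in the whole list. An empty side is private. The following reformulation is essentially in [1,7].

**Lemma 3.** For a finite list of pairs, the following are equivalent.

1. It is chain-free.
2. Every nonempty sublist has a side that is private in that sublist.
3. After reordering pairs and swapping sides, it is (s₁,t₁),…,(s_m,t_m), with each t_i private in the list of the first i pairs.

*Proof.* Repeatedly removing a pair with a private side gives 2⇒3. Taking the last pair of a sublist gives 3⇒2.

Consider the sublist of pairs visited by a chain. Each node of the chain has a twin in this sublist, and the side opposite it contains a twin of the next node. So this sublist has no private side, which proves 2⇒1.

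Conversely, suppose a nonempty sublist has no private side. On each of its sides choose an occurrence with a twin in the sublist. Each chosen occurrence has an incoming edge from the occurrence chosen opposite its twin. Hence there is a cycle. ∎

A *solution of E* is a morphism θ:X\*→Y\* with θ(s)=θ(t) for all (s,t)∈E. Its length vector |θ| lies in M, and it puts the same letter on all positions of an orbit of G_{|θ|}. Call θ *basic* if

- **(B1)** for each y∈Y, the positions carrying y form a single orbit of G_{|θ|}, and
- **(B2)** each y∈Y is the first letter of some θ(x) and the last letter of some θ(x′).

Basic solutions play the role of the classical principal solutions [11].

**Lemma 4.** For every ℓ∈M we have γ_ℓ=α∘θ, where θ is basic and the words α(y) are nonempty and together contain every orbit exactly once.

*Proof.* Call an orbit *initial* if it contains some (x,1), and *final* if it contains some (x,ℓ(x)). For a non-final orbit O put O+1={(x,i+1):(x,i)∈O}.

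On any side of a pair in E, index j carries a position of O if and only if index j+1 carries a position of O+1. So the edges meeting O+1 are exactly the shifts of the edges inside O. Hence O+1 is an orbit, and it is not initial. Symmetrically, if O is not initial, then O−1 is a non-final orbit.

The orbits are therefore partitioned into sequences O,O+1,…,O+k in which exactly the first is initial and exactly the last is final. Let Y be the set of these sequences, and let α(y) be y read as a word. Each γ_ℓ(x) is a concatenation of such words, which defines θ. Since α is injective, θ solves E. Property (B2) holds by construction.

The occurrences of y correspond bijectively to the positions in the first orbit of α(y). Two occurrences are aligned in θ(s)=θ(t) exactly when the corresponding positions are aligned in γ_ℓ(s)=γ_ℓ(t). This gives (B1). ∎

We record three consequences.

- By (B2), |Y|≤n. So if all orbits have size at most W, every basic solution has total length at most nW.
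- By (B1), γ_{|θ|} is θ up to renaming.
- By condition 2 of Lemma 3, θ(Q) is chain-free if and only if α(θ(Q)) is.

## 3. Proof of the gap theorem

We construct a superadditive function that bounds the number of orbits from below. We use abelianised Fox derivatives [12]. Polynomial matrices of this kind were applied to word equations by Saarela [13] and by Holub and Žemlička [14].

Assume (T1) and M≠{0}. Erase the variables that vanish on all of M; this changes none of the graphs G_ℓ. Put

$$V=\{v\in\mathbb R^X: v(s)=v(t)\text{ for all }(s,t)\in E\},\qquad d=\dim V,\qquad C=V\cap\mathbb R_{\ge0}^X .$$

Now M contains a strictly positive vector, so the rational cone C has nonempty interior in V.

### Step 1. Jacobians have left inverses

Let θ:X\*→Y\* be basic, and let R_Y=ℤ[z_y^{±1}: y∈Y]. For w∈Y\*, let z^w be the product of the z_y over the letters of w. Define a row vector ∂w, indexed by Y, by

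$$(\partial w)_y=\sum_{w=uyu'}z^u .$$

It satisfies the product rule ∂(ww′)=∂w+z^w∂w′. Let J_θ be the X×Y matrix with rows ∂θ(x). Setting all z_y=1 gives the matrix P_θ whose entry (x,y) counts the letter y in θ(x).

*Claim: J_θ has a left inverse over R_Y.*

Let N be the module spanned by its rows. By the product rule, ∂θ(w)∈N for all w∈X\*.

Take two adjacent positions of G_{|θ|}, preceded within their variables by words u and u′. Then θ(s′)u=θ(t′)u′ for prefixes s′,t′ of the two sides of a pair in E. Monomials are units, so the product rule shows that ∂u∈N if and only if ∂u′∈N.

By (B1) and (B2), every position is connected to a position preceded by the empty word. Hence ∂u∈N for every proper prefix u of every θ(x), and also for u=θ(x). If uy is such a prefix, then ∂(uy)−∂u∈N is z^u times the y-th unit vector. So N contains all unit vectors, which proves the claim.

In particular, P_θ has an integer left inverse. Its columns are independent and lie in C, so |Y|≤d. Call θ *full* if |Y|=d. Put C_θ=P_θℝ_{≥0}^Y.

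### Step 2. The cones of full solutions cover C

By (T1), there are finitely many basic solutions up to renaming. By Lemma 4, their cones contain M, and hence all rational points of C. The cones are closed, so they cover C.

The cones of non-full solutions lie in finitely many proper subspaces of V. The complement of these subspaces is dense in C. So the cones of the full solutions already cover C.

### Step 3. Full Jacobians have the same minors, up to one unit

For w∈X\*, let [w] be the linear form v↦v(w) on V. Let Λ be the additive group generated by the forms [x], x∈X.

For full θ, the map P_θ:ℝ^Y→V is an isomorphism. Let [y], y∈Y, be the coordinate forms of its inverse. They lie in Λ by Step 1, and [x]=∑_y P_θ(x,y)[y]. So they form a basis of Λ.

Thus z_y↦z^{[y]} identifies R_Y with the group ring R=ℤ[Λ]. This is a Laurent polynomial ring, whose units are the elements ±z^λ. The identification sends z^{θ(w)} to z^{[w]}, which does not depend on θ.

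Define an E×X matrix A over R by

$$A_{(s,t),x}=\sum_{s=s'xs''}z^{[s']}-\sum_{t=t'xt''}z^{[t']}.$$

By the product rule, row (s,t) of AJ_θ is ∂θ(s)−∂θ(t)=0.

At z=1, A becomes the matrix of the equations defining V, which has rank |X|−d. Over the fraction field of R, the rank of A is therefore at least |X|−d. So for every full θ, the d independent columns of J_θ form a basis of ker A.

If θ and θ′ are full, it follows that J_{θ′}=J_θU for an invertible matrix U over the fraction field. Multiplying by a left inverse of J_θ shows that U has entries in R. By symmetry, so does U⁻¹. Hence det U=±z^μ for some μ∈Λ. Every d×d minor of J_{θ′} is this same unit times the corresponding minor of J_θ.

### Step 4. A superadditive function

Fix a full θ. For I⊆X with |I|=d, let Δ_I be the minor of J_θ on the rows I, and write v(I)=∑_{x∈I}v(x). Let Ω be the finite nonempty set of pairs (I,λ) such that z^λ has a nonzero coefficient in Δ_I. For v∈V define

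$$g(v)=\min_{(I,\lambda)\in\Omega}\lambda(v)\;+\;\min_{(I,\lambda)\in\Omega}\bigl(v(I)-\lambda(v)\bigr).$$

By Step 3, changing θ adds the same μ to every λ, and the two contributions of μ cancel. So **g does not depend on θ**. Since g is a sum of minima of linear forms,

$$g(v+v')\ge g(v)+g(v'). \tag{1}$$

We claim that for every full θ and every m∈ℝ_{≥0}^Y,

$$g(P_\theta m)=\sum_{y}m_y. \tag{2}$$

Compute g using this θ, and put v=P_θm, so that [y](v)=m_y. A monomial of the entry (x,y) of J_θ comes from a factorisation θ(x)=uyu′. Its exponent, evaluated at v, lies between 0 and v(x)−m_y. Expanding the determinant gives

$$0\le\lambda(v)\le v(I)-\sum_y m_y\qquad\text{for all }(I,\lambda)\in\Omega .$$

It remains to show that both bounds are attained.

For the lower bound, use (B2) to choose for each y a variable whose image begins with y. Let I be the set of these d distinct variables. The entries in these rows are polynomials in the z_y, and their constant terms form a permutation matrix. So Δ_I has constant term ±1, and (I,0)∈Ω.

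For the upper bound, choose for each y a variable whose image ends with y, and let I be the set of these variables. Multiply row x by z^{−[x]} and column y by z^{[y]}. The entry (x,y) becomes the sum of (z^{u′})⁻¹ over the factorisations θ(x)=uyu′. These entries are polynomials in the z_y⁻¹, and their constant terms again form a permutation matrix. So Ω contains (I,λ) with λ=∑_{x∈I}[x]−∑_y[y]. This proves (2).

### Step 5. Conclusion

Let ℓ∈M be nonzero. By Step 2, ℓ=P_θm with θ full and m≥0. By Step 1, m is integral. So (2) gives g(ℓ)≥1.

Replace each letter y in θ by a word of m_y distinct letters, using disjoint alphabets for different y. The result solves E, has length vector ℓ, and uses g(ℓ) different letters. Hence G_ℓ has at least g(ℓ) orbits.

Now let r be the profile of an orbit O. Deleting all positions outside O deletes the same indices from both sides of each pair in E. So r∈M, and G_r is isomorphic to the connected graph O. If r=r′+r″ with nonzero r′,r″∈M, then (1) gives g(r)≥2, so G_r has at least two orbits. This is a contradiction, so r is irreducible.

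Pottier [15] proved that a minimal nonzero solution in ℕ^X of an integer system Br=0 has coordinate sum at most (1+max_i∑_j|B_{ij}|)^{rank B}. Here this is at most (n+1)^n. ∎

## 4. The decision procedure

A *witness* for φ is an assignment η:X→Σ\*, together with an accepting run for each relational and membership atom. A sequence of reals is *K-increasing* if it is a concatenation of at most K strictly increasing sequences.

A *K-schedule* of a witness assigns a real *time* to each position of each η(x) and to each step of each run, so that:

- a step has the same time as every position it reads;
- the times along each η(x), and along each run, are K-increasing.

**Lemma 5.** Put L=n²H and K=L^{n+1}. Every witness of a tame formula has a K-schedule.

*Proof.* The vector ℓ=|η| lies in M. Write γ_ℓ=α∘θ as in Lemma 4. By Theorem 2, the θ-image of any variable or any side of an atom has length at most L. We assign times to orbits, and each position inherits the time of its orbit.

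By (T2), θ(Q) is chain-free. Order and orient the elastic atoms as (s₁,t₁),…,(s_m,t_m) so that θ(Q) satisfies condition 3 of Lemma 3. The words θ(t_i) then have disjoint alphabets and no repeated letters. A letter of θ(s_i) occurs in no θ(t_j) with j≥i.

For each y that occurs in no θ(t_j), give increasing times to the orbits in α(y). Then process i=1,…,m. The invariant before stage i is that every α(y) timed so far is L^{i−1}-increasing.

At stage i, the times along η(s_i) are already defined and are L^i-increasing. In the run of atom i, give each step that reads a letter of η(s_i) the time of that letter. Interpolate real times for the other steps, so that the whole run is L^i-increasing.

The positions spelled by t_i lie in distinct orbits, none of them timed yet. These orbits make up the words α(y) for y in θ(t_i). Give each of them the time of the step that reads its position. A subsequence of an L^i-increasing sequence is L^i-increasing, so the invariant is preserved.

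At the end every α(y) is L^n-increasing. So every η(x), and every side of a rigid atom, is K-increasing. A step of a rigid run reads two positions of one orbit, and we give it their common time. A step of a membership run gets the time of the position it reads. ∎

**Lemma 6.** There is a nondeterministic algorithm that, given φ and K, uses space poly(|φ|,K) and has the following properties. It accepts only satisfiable formulas. It accepts whenever some solution of φ has a witness with a K-schedule.

*Proof.* Regard a membership atom as a relational atom with empty second side. Replace every variable by a product of K *pieces*. A *slot* is an occurrence of a piece in a side of an atom.

The algorithm first guesses, for each atom, a nonempty sequence of at most (n+1)K *segments*. Each segment has a start state and an end state. The first start state is initial, the last end state is final, and each end state is the next start state. On each nonempty side, every segment is assigned to a slot, in weakly increasing order.

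*An automaton.* This guess defines an automaton 𝓑. A state of 𝓑 stores a current state for every segment and a pointer for every slot. Initially the segments are in their start states and the pointers are 0. A state is accepting if all segments are in their end states.

In one move, every piece emits a letter or nothing, and every segment takes one transition or waits. No letter may be read on an empty side. Each slot imposes the following conditions on the segments assigned to it.

- If its piece emits nothing, none of them reads a letter on that side.
- If its piece emits a, exactly one of them reads a letter on that side, and this letter is a. The index of that segment must be at least the pointer of the slot, and it becomes the new pointer.

The *weight* of a move is the vector in {0,…,K}^X that counts the letters emitted for each variable. States and moves have descriptions of size poly(|φ|,K). So 𝓑 has N≤2^{poly(|φ|,K)} states.

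*Soundness.* An accepting path defines a word for each piece. Concatenating the segments gives an accepting run for each atom. The pointers ensure that the segments assigned to a slot, taken in order, read exactly the word of its piece. We obtain a witness whose length vector is the total weight of the path.

*Completeness.* Take a witness with a K-schedule. Cut each η(x) into K increasing pieces, some possibly empty. Cut each run into at most K increasing parts, and cut it also before every step that reads the first letter of a slot. This gives at most (n+1)K segments, each reading from at most one slot on each side. They can thus be assigned to slots in weakly increasing order.

Make one move for each time value, in increasing order. At a given time, each piece has at most one position and each segment has at most one step. Every step is simultaneous with the positions it reads. So these moves form an accepting path of weight |η|.

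*Lengths.* We use the standard decomposition of a path into cycles. Take an accepting path whose weight satisfies the length constraint. Delete simple cycles as long as this preserves the set of visited states. At most N(N+1) moves remain, because any N+1 consecutive states containing no first visit contain a deletable cycle.

Let b be the weight of the remaining path. Let c₁,…,c_q be the distinct weights of the deleted cycles, so q≤(NK+1)^n. The original weight has the form b+∑k_jc_j with k_j∈ℕ. Every vector of this form is the weight of an accepting path.

Fix the truth values of the inequalities in the length constraint and add slack variables. This gives a system of ρ≤|φ| linear equations that is solvable over ℕ. Its number ν of unknowns and its largest absolute entry a are at most 2^{poly(|φ|,K)}. By Papadimitriou [16], such a system has a solution with entries at most ν(ρa)^{2ρ+1}.

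Hence some accepting path of length at most 2^{poly(|φ|,K)} satisfies the length constraint. The algorithm guesses it move by move, keeps its weight in binary, and finally tests the constraint. ∎

Since K=2^{O(n² log n)}, Lemmas 5 and 6 and Savitch's theorem prove **Theorem 1(a)**.

## 5. Wild skeletons are undecidable

Fix a wild skeleton S. The reductions may use finite data that depend on S.

### 5.1 Failure of (T1)

Each position has at most n neighbours, so the graphs G_ℓ contain arbitrarily long simple paths. By the pigeonhole principle, there are X₊⊆X and x₀∈X₊ with the following property. For every k, some ℓ∈M with support X₊ has a simple path of k edges that starts at a position of x₀.

Force the variables outside X₊ to be empty, and ignore them. Call the remaining variable occurrences in E *ports*.

Take a deterministic Turing machine that, on empty input, either halts or uses unbounded space. Halting is undecidable for such machines, since any machine can be made to count its steps on its tape.

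Encode configurations in the usual way as blank-padded words over an alphabet Γ. The initial configurations and the halting configurations form regular sets. Write c⊢c′ if c′ is the successor of c and has the same length. This relation is letter-to-letter.

A *block* is a word hc, with c∈Γ⁺ and a header letter h∉Γ. The header carries a flag bit and an instruction, which is a port, *halt* or *idle*. Membership atoms express the following.

- Each x∈X₊ is a nonempty sequence of blocks, of which exactly the first is flagged.
- Every port named in a header of x is an occurrence of x.
- Every halt block contains a halting configuration.
- Some non-idle block of x₀ contains an initial configuration.

Give all elastic atoms the universal relation.

The transducer of a rigid atom reads its two sides in lockstep. By counting flags, it knows which port it is reading on each side. It performs this check on both sides:

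> If a block hc is read within port π, and h names π, then the factor at the same indices on the other side is a complete non-idle block h′c′ with c⊢c′.

The check is finite-state, so the transducer is letter-to-letter.

Suppose the formula has a solution. Start at the initial block in x₀ and follow the instructions. Every non-idle block is a halt block or leads to a non-idle block with the next configuration. All these configurations have the same length. An infinite sequence would be a non-halting computation in bounded space, so the machine halts.

Conversely, suppose the machine halts. Pad its computation c₀⊢…⊢c_k to a common length. Choose ℓ with support X₊ and a simple path v₀,…,v_k in G_ℓ starting in x₀. Replace every position by a block of length |c₀|+1, as follows.

- For i<k, the position v_i gets c_i and the port through which the path leaves v_i.
- The position v_k gets c_k and *halt*.
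- All other positions get idle blocks.

Set the flags as required. All blocks have the same length, so the rigid atoms align blocks exactly as they align positions in G_ℓ. All checks succeed, and the formula is satisfiable.

### 5.2 Failure of (T2)

We adapt the delimiter encoding of [1, Lemma 1]. Fix ℓ and a chain p₀→p₁→…→p_{k−1}→p₀ in γ_ℓ(Q), with indices modulo k. Let q_i be a twin of p_i on the side opposite p_{i−1}. Let O_i be the orbit of which p_i and q_i are occurrences.

Take an instance of Post's correspondence problem, given by morphisms f and h into Γ\*. The relation T={(f(u),h(u)):u≠ε} is recognised by a transducer. The instance is solvable exactly when (w,w)∈T for some w.

Take a new letter #. Require x∈(Γ\*#)^{kℓ(x)} for every x, and let every rigid atom be equality. Each position of G_ℓ is thereby replaced by k *fields*, numbered 0,…,k−1, each a word in Γ\* followed by #. The rigid atoms hold exactly when the content of each field depends only on its number and on the orbit of its position. Let w_i be the content of field i on the orbit O_i.

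In the sides of the elastic atoms, mark field i within p_i and field i within q_i. These are 2k distinct marks, two for each i. Since p_{i−1} is opposite q_i, the two sides of each atom carry equally many marks.

In each atom, link the j-th mark on the left to the j-th mark on the right. These links do not cross. They form a multigraph on {0,…,k−1} in which every vertex has degree two, with loops counted twice. So every link lies on a cycle.

Require the two fields of one chosen link to be related by T. Require the two fields of every other link to be equal, and leave unmarked fields unconstrained. Since links do not cross, the relation required of each atom is a concatenation of transducer relations. It is therefore recognised by a transducer.

In a solution, the equalities along the cycle through the chosen link force its two fields to be equal. So (w,w)∈T for some w. Conversely, given such a w, filling every field with w yields a solution.

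This proves **Theorem 1(b)**. ∎

## 6. Recognising tameness

### 6.1 Membership in coNP

Call ℓ∈M a *certificate* if G_ℓ has an orbit with more than H positions, or if γ_ℓ(Q) has a chain. By Theorem 2, a skeleton is wild exactly when it has a certificate. We show that it then has one of polynomial bit length.

If (T1) holds and (T2) fails at ℓ, replace ℓ by the vector |θ| from Lemma 4. This is still a certificate, and its entries are at most nH.

If (T1) fails, take a tree with vertices (x_j,i_j), 0≤j≤H, in some G_ℓ. Along an edge, the second coordinate changes by ℓ(s′)−ℓ(t′), where s′ and t′ are prefixes of the two sides of a pair. So i_j=i₀+f_j(ℓ) for integer linear forms f_j with coefficients of absolute value at most nH.

Regard ℓ and i₀ as unknowns, and impose:

- ℓ∈M;
- 1≤i₀+f_j(ℓ)≤ℓ(x_j) for all j;
- f_j(ℓ)+1≤f_k(ℓ) whenever x_j=x_k and i_j<i_k in the original tree.

This system has an integer solution, and every integer solution exhibits H+1 distinct positions in one orbit. A system of linear inequalities with an integer solution has one whose bit length is polynomial in the number of unknowns and the maximal bit length of a coefficient, regardless of the number of inequalities [17, §17.1]. This gives a short certificate.

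To verify a certificate we use the weighted orbit-counting algorithm of Agol, Hass and Thurston [18]. Its input is a list of isometries between subintervals of an integer interval, and a piecewise constant weight function with nonnegative integer vector values, all in binary. It computes the total weights of the orbits, with multiplicities, in polynomial time.

The graph G_ℓ is given by O(n) translations between intervals. Giving (x,i) the x-th unit vector as its weight, we obtain all orbit profiles, and hence all orbit sizes. An orbit with profile r occurs r(s) times in γ_ℓ(s). So the profiles determine which sides are private in any sublist. By Lemma 3, we can test chain-freeness by repeatedly deleting a pair with a private side.

### 6.2 Hardness

We reduce 3SAT to wildness, using the idea of paths that avoid forbidden pairs [19].

Given clauses C₀,…,C_{m−1}, build a digraph D with vertices ν_j, j∈ℤ/mℤ. For each literal occurrence in C_j, add a path of 3m+1 edges from ν_j to ν_{j+1}, with new inner vertices. For every two complementary occurrences, designate one edge from each of their paths as a *conflict*, using no edge twice. The clauses are satisfiable exactly when D has a directed cycle that contains at most one edge of each conflict.

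For each edge e introduce two *edge variables* e⁻ and e⁺. If e is in no conflict, add the rigid pair (e⁻,e⁺). For each conflict {e,f}, take fresh variables a,b,u₁,…,u₄ and add the rigid pairs

$$(au_1,\;be^-),\qquad(au_2,\;be^+),\qquad(af^-,\;bu_3),\qquad(af^+,\;bu_4).$$

For each vertex of D add an elastic pair. Its left side is the product of the e⁺ over the entering edges. Its right side is the product of the e⁻ over the leaving edges.

Within the four pairs of a conflict, a position has the same index wherever it occurs. So an orbit contains at most one position of each variable, and (T1) holds.

Different pairs of a conflict are connected only through a and b, that is, at indices at most max(ℓ(a),ℓ(b)). Therefore:

- e⁻ and e⁺ share an orbit exactly when ℓ(a)>ℓ(b);
- f⁻ and f⁺ share an orbit exactly when ℓ(b)>ℓ(a);
- variables of different edges never share an orbit.

Call an edge *active* if its two variables share an orbit. The two edges of a conflict are never both active. Different gadgets have disjoint variables, so any set of edges containing at most one edge of each conflict can be made active simultaneously.

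A set of vertices gives a sublist of γ_ℓ(Q) without a private side exactly when each of its vertices has an active entering edge and an active leaving edge within the set. A nonempty such set exists exactly when the active edges contain a directed cycle. So the skeleton is wild exactly when the clauses are satisfiable.

This proves **Theorem 1(c)**. ∎

## 7. Comparison with earlier fragments

**Proof of Theorem 1(d).** If S is weakly chaining, SAT(S) is decidable by the main theorem of [1]. So S is tame by part (b). The examples of Section 1.4 show that the inclusion is strict.

Part (a) now puts all three classes in EXPSPACE. Straight-line formulas satisfy condition 3 of Lemma 3, so they are chain-free. Their satisfiability problem is EXPSPACE-hard [3, Theorem 5]. ∎

**Boolean combinations.** The syntax of [1] also allows disjunction, membership of terms, and negation of all atoms except general transducers. Replace a negated rigid atom ¬R(s,t) by |s|≠|t| ∨ R^c(s,t), where R^c is the complement of R among pairs of equal length. Call the result tame if every clause of its disjunctive normal form is tame. This includes the weakly chaining formulas of [1], since deleting an atom creates no chains.

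The EXPSPACE bound persists. Guess a clause, and split each membership of a term by guessing intermediate states. Perform subset constructions on the fly. The states still have polynomial size, which is all that Lemma 6 uses.

**Disequalities and position constraints.** Adding an elastic atom R(z,t) with a fresh variable z preserves tameness. Indeed, the positions of z are singleton orbits, and they form a private side.

Such an atom can say that z is a prefix of t ending in the letter a, so that the |z|-th letter of t is a. It can do the same for suffixes, or make |z| the number of a's in t. Hence arbitrary disequalities, negated prefix and suffix tests, character tests and letter counts can be added to a tame formula. This extends the corresponding results of [3,4,5] to the tame class.

**Constants.** In [1], a constant letter in a term is replaced by a fresh variable. For decidability one can instead erase it.

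**Corollary 7.** Allow terms in (X∪Σ)\*. Satisfiability is decidable for formulas whose skeleton S, obtained by erasing all letters, is tame.

*Proof.* The length equations of the rigid atoms now form an inhomogeneous system. Its solutions over ℕ form a set B+M, with B finite and computable.

Guess b∈B and words w_x∈Σ^{b(x)}, and substitute x=w_x x′. Guess which x′ are empty. Flag the first letter of each other x′, and adapt the membership and length constraints.

Using the flags, a transducer can reinsert all constants into the value of a constant-free side, and then remove the flags. So each atom becomes a transducer relation between its constant-free sides.

For a rigid atom, equally many letters are inserted on both sides, because b solves the inhomogeneous system. The new relation therefore contains only pairs of equal length. Such a transducer relation is effectively letter-to-letter [20]. Each of the finitely many resulting formulas has skeleton S, so Theorem 1(a) applies. ∎
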